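# Reflecting pulses to all orders: quasilinear hyperbolic systems with curved phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pulses of width $\epsilon$ generated or reflected at a noncharacteristic boundary under the uniform Lopatinski condition. For semilinear strictly hyperbolic systems with variable coefficients, Williams justified the leading term of nonlinear geometric optics locally, with error $O(\sqrt\epsilon)$. We prove that the exact solution has an asymptotic expansion to every order, with estimates for all derivatives. The error of the leading term is $O(\epsilon)$, and this is optimal. The results hold for quasilinear systems with characteristics of constant multiplicity, for as long as the phases and the leading profile remain regular.

## 1. Known results and what is new

The best results known to me on transversally reflecting pulses, and on higher-order expansions of pulses, are the following.

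* **Williams [W, Theorem 1.2]** treats semilinear strictly hyperbolic systems with variable coefficients and curved phases, without a coherence assumption. On a small neighborhood of a boundary point he proves
$$\|u^\epsilon-U_0\|_{L^\infty\cap N^m}\le C\sqrt\epsilon ,$$
where $U_0$ is a sum of pulses and $N^m$ is a conormal space. The quasilinear and the nonstrictly hyperbolic cases are left open [W, Remark 1.5(2)], because his proof uses the conormal estimates of Métivier [M1].
* **Coulombel and Williams [CW]** treat quasilinear systems near a constant state, with linear phases. In $n$ space dimensions they obtain the $L^\infty$ rate $\epsilon^{1/(2M_1+5)}$, where $M_1=\lceil n/2+3\rceil$.
* For a **single** semilinear pulse in **free space**, Alterman and Rauch [AR] obtain the rate $\epsilon$, and Guès and Rauch [GR] obtain expansions to all orders. It is noted in [CW] that these methods do not readily extend to many pulses with distinct group velocities.

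The recent paper of Wang and Williams [WW] concerns a different regime: it gives a leading-order $H^1$ approximation near grazing rays.

We prove the following.

1. The exact solution has a complete asymptotic expansion, for any number of interacting pulses with curved phases (Theorem 1). This is new already for the systems of [W] and [CW].
2. The rate $\sqrt\epsilon$ improves to $\epsilon$ in the same norms, and $\epsilon$ is optimal (Corollaries 2 and 3).
3. Both statements hold for variable-coefficient quasilinear systems of constant multiplicity. This gives the two extensions proposed in [W, Remark 1.5(2)].
4. The expansion holds up to any time before the leading profile or the wave fronts break down. Profiles need only decay rapidly, and the boundary phase may be any phase whose differential lies in the hyperbolic region.

We assume $C^\infty$ data, whereas [CW] allows finite regularity. Glancing rays, evanescent modes and caustics are not treated.

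**Method.** We introduce a class of functions built from smooth terms, steps, pulses and corner layers. It is closed under nonlinear operations, and the linearized problem can be solved in it with a gain of one power of $\epsilon$. Iteration gives approximate solutions of arbitrary accuracy, after which no conormal energy estimate is needed.

Several ingredients are borrowed. Step-like correctors appear in [AR, GR], and the integral (12) below appears in [CW, W]. Lemma 7 uses the progressing wave expansion of Courant and Lax [CL]. Section 6 follows Guès's method [G] for passing from accurate approximate solutions to exact ones.

## 2. Statements

### The system

Write $y=(y_0,\dots,y_n)=(t,z,x)$ and $y'=(t,z)$, with $z\in\mathbb R^{n-1}$. For finite $T_-<T'<T$ put
$$\Omega=(T_-,T)\times\mathbb R^{n-1}\times[0,\infty),\qquad \Gamma=\Omega\cap\{x=0\},\qquad \Omega_{T'}=\Omega\cap\{t<T'\}.$$
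For $u$ with values in $\mathbb R^N$ and a $p\times N$ matrix $B$, consider
$$
\begin{aligned}
&\mathcal P(u):=\partial_tu+\sum_{j=1}^nA_j(y,\epsilon u)\partial_ju-f(y,\epsilon,u)=h^\epsilon,\\
&B(y')u=g^\epsilon\ \text{ on }\Gamma,\qquad u=0\ \text{ near }t=T_- .
\end{aligned}\tag{1}
$$
This is the equation for a perturbation $\epsilon u$ of a smooth solution of a quasilinear system. The semilinear case is $A_j=A_j(y)$. A nonlinear boundary condition with surjective differential becomes linear, locally, when its components are taken among the unknowns.

Put $A_0=I$, $L=\sum_{j=0}^nA_j(y,0)\partial_j$ and $L(y,\eta)=\sum_{j=0}^n\eta_jA_j(y,0)$. We assume:

**(H1)** $A_j(y,v)$, $f$ and $B$ are real and smooth up to $x=0$, for all $t\in\mathbb R$. They are independent of $y$ (of $y'$, for $B$) outside a compact set, and $f(y,\epsilon,0)=0$.

**(H2)** For small $|v|$, the matrix $A_n(y,v)$ is invertible, and $\sum_{j\ge1}\eta_jA_j(y,v)$ has real semisimple eigenvalues of constant multiplicities for $\eta\neq0$.

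**(H3)** The uniform Lopatinski condition holds. That is, for $x=0$, $\gamma>0$ and real $\eta_0,\dots,\eta_{n-1}$, let $\mathbb E$ be the spectral subspace of $A_n^{-1}(\gamma+i\sum_{j<n}\eta_jA_j)$, taken at $v=0$, for the eigenvalues of positive real part. Then $\dim\mathbb E=p$ and $|w|\le C|Bw|$ on $\mathbb E$, with a uniform constant $C$.

### The phases

**(G1)** $\psi_0\in C^\infty(\Gamma)$ satisfies $d\psi_0\ne0$ on $\Delta=\{\psi_0=0\}\subset\Gamma$. The interior phases are
$$\psi_k=\psi_0(y')-x\kappa_k(y),\qquad \kappa_k\in C^\infty(\Omega),\qquad \kappa_1<\dots<\kappa_K .$$

**(G2)** Put $\Lambda_k=L(y,d\psi_k)$. In a neighborhood of $\Sigma_k=\{\psi_k=0\}$ we have $d\psi_k\neq0$ and $E_k:=\ker\Lambda_k\ne0$.

Thus the fronts $\Sigma_k$ are smooth, characteristic, and meet only along $\Delta$. Near $\Sigma_k$ we have $\partial_t\psi_k+\lambda(y,0,\nabla_{z,x}\psi_k)=0$ for an eigenvalue $\lambda(y,v,\eta)$ from (H2). Let $\pi_k$ be the projector onto $E_k$ along the range of $\Lambda_k$. Let $Q_k$ be the smooth partial inverse, so that $\Lambda_kQ_k=1-\pi_k$. Define
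$$X_k=\partial_t+\sum_{j\ge1}(\partial_{\eta_j}\lambda)\partial_j,\qquad \ell_k(w)=d_v\lambda\cdot w,\qquad D_k(w)=\sum_{j\ge1}(\partial_j\psi_k)\,A_j'w,$$
where $A_j'w=d_vA_j(y,0)w$. Differentiating the eigenvalue equation gives Lax's identities [L]:
$$\pi_kA_j\pi_k=(\partial_{\eta_j}\lambda)\pi_k,\qquad \pi_kD_k(w)\pi_k=\ell_k(w)\pi_k. \tag{2}$$
By Euler's identity, $X_k\psi_k=0$. On sections of $E_k$, the operator $\pi_kL$ equals $X_k$ plus a term of order zero. It therefore acts on sections defined only on $\Sigma_k$.

**(G3)** On $\Delta$ we have $\mathbb R^N=\bigoplus_kE_k$, and $\nu_k:=X_kx$ does not change sign.

Lemma 4 shows that $\nu_k$ never vanishes, so the sign condition is automatic if $\Delta$ is connected. We call $k$ *incoming* if $\nu_k>0$ and *outgoing* otherwise. When $\psi_0=t$, phases satisfying (G1)–(G3) always exist for a short time (Section 7).

### The function classes

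A smooth function on $\Omega$, $\Gamma$, $\Sigma_k$ or $\Delta$, possibly depending on further variables, is *admissible* if its support in $y$ is bounded and lies in $\{t\ge T_-+\delta\}$ for some $\delta>0$.

A *profile* $s(y,\theta)$ is an admissible function all of whose derivatives decrease rapidly in $\theta\in\mathbb R$, locally uniformly in $y$. A *corner profile* $c(y,\tau,\xi)$ is defined in the same way, with $(\tau,\xi)\in\mathbb R\times[0,\infty)$ in place of $\theta$.

Fix a smooth function $H$ with $H=0$ for $\theta\le-1$ and $H=1$ for $\theta\ge1$. Write
$$[b]_k=b(y,\psi_k/\epsilon),\qquad [c]_\Delta=c(y,\psi_0/\epsilon,x/\epsilon).$$
Let $\mathcal E$ be the space of families, indexed by $0<\epsilon\le1$, of the form
$$U=a(y)+\sum_{k=1}^K\big[H(\theta)a_k(y)+s_k(y,\theta)\big]_k+[c]_\Delta. \tag{3}$$
Here $a$ vanishes near $t=T_-$ and belongs to $H^\infty(\Omega_{T'})$ for all $T'<T$. The $a_k$ are admissible, the $s_k$ are profiles, and $c$ is a corner profile. None of these functions depends on $\epsilon$.

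Let $\mathcal E_p\subset\mathcal E$ consist of the families with $a=a_k=0$. Let $\mathcal E_c$ consist of the families $[c]_\Delta$.

Let $\mathcal R$ be the space of smooth families $r^\epsilon$ that vanish in an $\epsilon$-independent strip $\{t\le T_-+\delta\}$ and satisfy
$$\sup_\epsilon\|(\epsilon\partial)^\alpha r^\epsilon\|_{L^2\cap L^\infty(\Omega_{T'})}<\infty\qquad\text{for all }\alpha\text{ and all }T'<T.$$
Then $\mathcal E\subset\mathcal R$.

Finally, $u^\epsilon\in\mathcal A$ means that there are $U_j\in\mathcal E$ with $u^\epsilon-\sum_{j<M}\epsilon^jU_j\in\epsilon^M\mathcal R$ for every $M$. Thus $\mathcal A=\mathcal E+\epsilon\mathcal A$.

### Data and leading profile

We assume that, for some profiles $h_k$ and $g$,
$$h^\epsilon\in\sum_k[h_k]_k+\mathcal E_c+\epsilon\mathcal A,\qquad g^\epsilon\in g(y',\psi_0/\epsilon)+\epsilon\mathcal A|_\Gamma. \tag{4}$$
Pulse generation at the boundary is the case $h^\epsilon=0$. Reflection of an incident pulse is reduced to (4) in Section 7.

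The leading profile equations, for $E_k$-valued profiles $\sigma_k$ on $\Sigma_k$, are
$$
\begin{aligned}
\pi_kL\sigma_k+\ell_k(\sigma_k)\partial_\theta\sigma_k&=\pi_k\big(f(y,0,\sigma_k)+h_k\big)&&\text{on }\Sigma_k\times\mathbb R,\\
B\textstyle\sum_k\sigma_k&=g&&\text{on }\Delta\times\mathbb R.
\end{aligned}\tag{5}
$$
Along each integral curve of $X_k$ (a *ray*), the first equation is of Burgers type. In the semilinear case it is an ordinary differential equation.

Fix a smooth cutoff $\chi_k$, equal to $1$ near $\Sigma_k$ and supported in the neighborhood in (G2). We extend $E_k$-valued profiles and admissible functions from $\Sigma_k$ to $\Omega$ by taking any extension of the same type and multiplying it by $\chi_k\pi_k$. Such a *polarized extension* is annihilated by $\Lambda_k$ everywhere. Extend $\sigma_k$ in this way and put
$$U_0=\sum_k[\sigma_k]_k,\qquad \rho_k=L\sigma_k+D_k(\sigma_k)\partial_\theta\sigma_k-f(y,0,\sigma_k)-h_k. \tag{6}$$
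By (2), the first equation of (5) says that $\pi_k\rho_k=0$ on $\Sigma_k\times\mathbb R$.

### Results

**Theorem 1.** *Assume (H1)–(H3), (G1)–(G3) and (4). Suppose that (5) has a solution $(\sigma_k)$ for $t<T$. Then there are $U_1,U_2,\ldots\in\mathcal E$ with the following property. For each $T'<T$ there is $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, problem (1) has a unique solution $u^\epsilon\in H^\infty(\Omega_{T'})$, and for all $M$ and $\alpha$*
$$\Big\|\partial^\alpha\Big(u^\epsilon-\sum_{j<M}\epsilon^jU_j\Big)\Big\|_{L^2\cap L^\infty(\Omega_{T'})}\le C_{M,\alpha}\,\epsilon^{M-|\alpha|}. \tag{7}$$

Neither the data nor $T-T_-$ is assumed small.

Let $O\subset\Omega_{T'}$ be open and relatively compact in $\Omega$. Let $\mathcal V_k$ be the space of smooth vector fields tangent to $\Sigma_k$ and to $\Delta$. As in [M1, W], $N^m(O)$ is the space of sums $\sum_ku_k$ such that $V_1\cdots V_iu_k\in L^2(O)$ for all $i\le m$ and $V_1,\dots,V_i\in\mathcal V_k$. It carries the norm of a sum of spaces, defined with finite sets of generators.

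**Corollary 2.** *In the situation of Theorem 1:*

*(a) For every $m$, $\ \|u^\epsilon-U_0\|_{L^\infty\cap N^m(O)}\le C_m\epsilon$.*

*(b) Put $I_k=\int_{\mathbb R}\rho_k\,d\theta$. If some $I_k$ is not identically zero on $\Sigma_k\cap O$, then*
$$\liminf_{\epsilon\to0}\epsilon^{-1}\|u^\epsilon-U\|_{L^1(O)}>0\qquad\text{for every }U\in\mathcal E_p .$$

*(c) If the profile breaks down at time $T$, in the sense that some $|\sigma_k|+|\partial_\theta\sigma_k|\,|d\psi_k|$ is unbounded on $\Sigma_k\times\mathbb R$, then*
$$\lim_{T'\uparrow T}\ \liminf_{\epsilon\to0}\big\||u^\epsilon|+\epsilon|du^\epsilon|\big\|_{L^\infty(\Omega_{T'})}=\infty .$$

Part (c) says that the uniform bounds cannot persist beyond the breakdown time. It does not assert blow-up for fixed $\epsilon$.

**Corollary 3.** *Let smooth $A_j$, $B$, $f$ be given near $y=0$, with $f(y,\epsilon,0)=0$. Assume (H2) near $0$ and (H3) at $0$. Let $h^\epsilon=0$ and $g^\epsilon=g(y',t/\epsilon)$, where $g$ is smooth and rapidly decreasing in $\theta$ with all its derivatives. After a modification of the coefficients and of $g$ away from $0$, all hypotheses of Theorem 1 hold for some $T_-<0<T$.*

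*In particular, in [W, Theorem 1.2] the solution has a complete expansion near $0$, and $\sqrt\epsilon$ can be replaced by $\epsilon$.*

In [W], $g(y',\theta)$ is also required to vanish for $t<0$. Taken literally, this makes $g(y',t/\epsilon)=O(\epsilon^\infty)$. We do not impose this condition, and optimality refers to pulses of size one. If $g$ is supported in $\theta\ge0$, the solution still vanishes for $t<0$.

**Example.** Take $n=N=2$ and
$$A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad A_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad B=(1,0),\quad f=(0,u_1^2).$$
Near $y'=0$ let $g=g(\theta)$, with $0\neq g\in C_c^\infty(0,1)$. The system is symmetric and strictly hyperbolic. The boundary condition is strictly dissipative, so (H3) holds.

The incoming phase is $t-x$. Near $0$ its profile is $(g(\theta),0)$, and $I=(0,-\int g^2)\ne0$. By Corollary 2(b), the rate $\epsilon$ is optimal. Explicitly, the equations are solved near $0$ by
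$$u=\Big(g(\theta),\ \tfrac\epsilon2\int_{-\infty}^\theta g^2\Big),\qquad\theta=\frac{t-x}\epsilon.$$

## 3. Preliminaries

The only substantial result we quote is the linear theory of Kreiss. See [K] for strictly hyperbolic systems, [M2] for constant multiplicities, and [BS, Chapter 9] for the version with Lipschitz bounds.

**Linear theorem.** *Assume (H1)–(H3). There is $\delta_0>0$ with the following property. Let $v\in H^\infty(\Omega_{T'})$ satisfy $|v|\le\delta_0$, and put $L_v=\partial_t+\sum_{j\ge1} A_j(y,v)\partial_j$.*

*(i) Let $C(y)$ be a smooth matrix, constant outside a compact set. If $F,G\in H^\infty$ vanish for $t<t_0$, where $t_0>T_-$, then the problem $(L_v+C)w=F$, $Bw|_{x=0}=G$ has a unique solution $w\in H^\infty(\Omega_{T'})$ vanishing for $t<t_0$.*

*(ii) For all $w\in H^\infty(\Omega_{T'})$ vanishing near $t=T_-$ and all $\gamma\ge\gamma_0$,*
$$\gamma\|e^{-\gamma t}w\|+\gamma^{1/2}|e^{-\gamma t}w|\le C_0\big(\|e^{-\gamma t}L_vw\|+\gamma^{1/2}|e^{-\gamma t}Bw|\big). \tag{8}$$
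*Here $\|\cdot\|$ and $|\cdot|$ are the $L^2$ norms on $\Omega_{T'}$ and on $\Gamma\cap\Omega_{T'}$. The constants $C_0,\gamma_0$ depend on $v$ only through a bound for $\|v\|_{W^{1,\infty}}$.*

### Transport along rays

Let $c_*$ bound all group speeds $|\nabla_\eta\lambda|$. A *cone* is a set
$$\{y\in\Omega:\ t\ge T_-+\delta,\ |(z,x)|\le R+c_*(t-T_-)\},\qquad \delta,R>0.$$
Every admissible function is supported in a cone, and forward rays do not leave a cone.

**Lemma 4.** *(a) On $\Delta$ we have $\nu_k\neq0$, and $B$ maps $\bigoplus_{k\ \mathrm{incoming}}E_k$ isomorphically onto $\mathbb R^p$.*

*(b) Let $C_k(y,\theta)$ be smooth matrices and $q_k(y,\theta)$ smooth real scalars, with all derivatives bounded in $\theta$, locally uniformly in $y$. Given profiles $F_k$ on $\Sigma_k$ and $G$ on $\Delta$, there are $E_k$-valued profiles $s_k$ on $\Sigma_k$ with*
$$\pi_k(L+C_k)s_k+q_k\partial_\theta s_k=\pi_kF_k,\qquad B\textstyle\sum_ks_k=G\ \text{ on }\Delta\times\mathbb R.$$
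*The same holds for admissible functions when nothing depends on $\theta$. If the data are supported in a cone, so is the solution.*

*Proof.* (a) On $\Delta$ put $J=A_n^{-1}L(y,d\psi_0)$, so that $\Lambda_k=A_n(J-\kappa_k)$. By (G3),
$$J=\sum_k\kappa_kP_k, \tag{9}$$
where the $P_k$ are the projectors of the decomposition $\bigoplus E_k$. For $r\in E_k$, (2) shows that $A_nr-\nu_kr$ lies in the range of $\Lambda_k$. Applying $P_kA_n^{-1}$ gives $r=\nu_kP_kA_n^{-1}r$. Hence $\nu_k\ne0$ and $P_kA_n^{-1}P_k=\nu_k^{-1}P_k$.

By first-order perturbation theory, the eigenvalues of $iJ+\gamma A_n^{-1}$ near $i\kappa_k$ are $i\kappa_k+\gamma/\nu_k+o(\gamma)$. At the frequency $d\psi_0$, the space $\mathbb E$ therefore tends to the complexification of $\bigoplus_{\nu_k>0}E_k$ as $\gamma\downarrow0$. Passing to the limit in (H3) proves (a).

(b) The field $X_k$ is bounded, $X_kt=1$, and $\Sigma_k$ is closed in $\Omega$. Hence a backward ray either reaches the region near $t=T_-$ where all data vanish, or ends transversally on $\Delta$. The second case occurs only for incoming $k$.

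Solve first for the outgoing $s_k$, by integrating along the characteristics of $X_k+q_k\partial_\theta$ with zero values in the past. Part (a) then determines the incoming $s_k$ on $\Delta\times\mathbb R$, and we integrate again. Transversality gives smoothness. Locally uniformly in $y$, the displacement in $\theta$ along a characteristic is bounded with all its derivatives, so rapid decrease is preserved. The support statement follows from the forward invariance of cones. ∎

### Calculus in $\mathcal E$ and $\mathcal A$

A *nonlinearity* is a smooth function $\Phi(y,u)$ or $\Phi(y,\epsilon,u)$ that vanishes at $u=0$ and has all derivatives bounded for bounded $u$. The argument $u$ may have any dimension, so products are included. We often omit $y$.

**Lemma 5.** *(a) Let $U$ be as in (3). Put $b_k=Ha_k+s_k$, $\bar a_0=a$ and $\bar a_k=a+a_1+\dots+a_k$. For any nonlinearity $\Phi(y,u)$,*
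$$\Phi(U)-\Phi(a)-\sum_k\big[\Phi(\bar a_{k-1}+b_k)-\Phi(\bar a_{k-1})\big]_k\in\mathcal E_c .$$
*In particular $\Phi(\mathcal E)\subset\mathcal E$ and $\mathcal E\cdot\mathcal E_p\subset\mathcal E_p$. Moreover, for profiles $s_k$,*
$$\Phi\Big(\sum_k[s_k]_k\Big)-\sum_k[\Phi(s_k)]_k\in\mathcal E_c. \tag{10}$$

*(b) We have $\epsilon\partial_j\mathcal E\subset\mathcal E_p+\epsilon\mathcal E$. The class $\mathcal A$ is stable under $\epsilon\partial_j$ and under nonlinearities $\Phi(y,\epsilon,u)$.*

*(c) If a profile $s$ vanishes for $y\in\Sigma_k$, then $[s]_k\in\epsilon\mathcal E_p$. If a corner profile $c$ vanishes for $y\in\Delta$, then $[c]_\Delta\in\epsilon\mathcal E_c$. If a profile $s$ on $\Gamma$ vanishes for $y\in\Delta$, then $s(y',\psi_0/\epsilon)\in\epsilon\mathcal E_p|_\Gamma$.*

*Proof.* (a) Put
$$\tilde b_k=\Phi(\bar a_{k-1}+b_k)-\Phi(\bar a_{k-1}),\qquad \tilde a_k=\Phi(\bar a_k)-\Phi(\bar a_{k-1}).$$
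Then $\tilde a_k$ is admissible and $\tilde b_k-H\tilde a_k$ is a profile.

Evaluate $b_k$ and $\tilde b_k$ at $\theta_k=\tau-\kappa_k(y)\xi$. By (G1), the expression in the statement is exactly $[\tilde c]_\Delta$, where
$$\tilde c(y,\tau,\xi)=\Phi\Big(a+\sum_kb_k+c\Big)-\Phi(a)-\sum_k\tilde b_k .$$
This function is admissible. We must prove that it decreases rapidly.

Let $y$ range over a compact set. Since the $\kappa_k$ are distinct, there is $c_0>0$ such that $|\theta_j|+|\theta_k|\ge2c_0(|\tau|+\xi)$ for $j\ne k$. Fix $k$, and consider the region where $\xi>0$ and $|\theta_k|=\min_j|\theta_j|$. There $\theta_1>\dots>\theta_K$, so
$$\theta_j\ge c_0(|\tau|+\xi)\quad(j<k),\qquad \theta_j\le-c_0(|\tau|+\xi)\quad(j>k).$$
In this region the functions
$$e=\sum_{j<k}(b_j-a_j)+\sum_{j>k}b_j+c,\qquad \tilde e=\sum_{j<k}(\tilde b_j-\tilde a_j)+\sum_{j>k}\tilde b_j$$
therefore decrease rapidly in $(\tau,\xi)$, with all their derivatives in $(y,\tau,\xi)$. The sum of the $\tilde a_j$ telescopes, which gives the identity
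$$\tilde c=\Phi(\bar a_{k-1}+b_k+e)-\Phi(\bar a_{k-1}+b_k)-\tilde e .$$
The function $b_k(y,\theta_k)$ is bounded, and its derivatives grow at most polynomially in $\xi$. By Taylor's formula, $\tilde c$ and its derivatives decrease rapidly in the region. These $K$ regions cover $\{\xi>0\}$, and the bounds extend to $\xi=0$ by continuity.

(b) The statements about derivatives follow from the chain rule. Let $u=u_M+\epsilon^Mr$, with $u_M=\sum_{j<M}\epsilon^jU_j$ and $r\in\mathcal R$. Then $\Phi(\epsilon,u)-\Phi(\epsilon,u_M)\in\epsilon^M\mathcal R$. Taylor's formula in $\epsilon$, with the $U_j$ treated as independent variables, gives
$$\Phi(\epsilon,u_M)=\sum_{j<M}\epsilon^j\Phi_j(U_0,\dots,U_j)+\epsilon^M\tilde\Phi(\epsilon,U_0,\dots,U_{M-1}).$$
Here $\Phi_j$ and $\tilde\Phi$ are nonlinearities, and $\Phi_j$ does not depend on $M$. By (a), the coefficients lie in $\mathcal E$. The last term lies in $\epsilon^M\mathcal R$.

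(c) Taylor's formula and a partition of unity give $s=\psi_k\tilde s$ and $c=\psi_0c_1+xc_2$, with a profile $\tilde s$ and corner profiles $c_1,c_2$. Hence $[s]_k=\epsilon[\theta\tilde s]_k$ and $[c]_\Delta=\epsilon[\tau c_1+\xi c_2]_\Delta$. On $\Gamma$, divide by $\psi_0$, extend with a cutoff in $x$, and use $\psi_1|_\Gamma=\psi_0$. ∎

## 4. The linearized problem

The first lemma removes corner terms and unpolarized pulses.

**Lemma 6.** *Let $F=\sum_k[F_k]_k+[c]_\Delta\in\mathcal E_p$, with $\pi_kF_k=0$ on $\Sigma_k\times\mathbb R$. Then there is $V\in\mathcal E$ with $\epsilon LV-F\in\epsilon\mathcal E$.*

*Proof.* Put
$$V_k=\chi_kQ_k\int_{-\infty}^\theta F_k(y,\theta')\,d\theta' . \tag{11}$$
This is the sum of $H(\theta)\chi_kQ_k\int_{\mathbb R}F_k\,d\theta'$ and a profile. The profile $\Lambda_k\partial_\theta V_k-F_k$ vanishes on $\Sigma_k$. By Lemma 5(c), $\epsilon L[V_k]_k-[F_k]_k\in\epsilon\mathcal E$.

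For $y\in\Delta$, with $P_k$ as in (9), put
$$W(y,\tau,\xi)=-\sum_k\int_0^\infty P_kA_n^{-1}c(y,\tau+\kappa_kr,\xi+r)\,dr. \tag{12}$$
Then $A_n(J\partial_\tau+\partial_\xi)W=c$. Because $\xi\ge0$ and $r\ge0$, we have, locally uniformly in $y$,
$$|\tau|+\xi+r\le C\big(|\tau+\kappa_kr|+|\xi+r|\big).$$
So $W$ and all its derivatives decrease rapidly in the whole half-plane $\xi\ge0$.

Extend $W$ to a corner profile on $\Omega$. The corner profile $(L(y,d\psi_0)\partial_\tau+A_n\partial_\xi)W-c$ vanishes on $\Delta$. By Lemma 5(c), $\epsilon L[W]_\Delta-[c]_\Delta\in\epsilon\mathcal E$. Take $V=\sum_k[V_k]_k+[W]_\Delta$. ∎

The decay of $W$ in all directions makes unnecessary the cutoff at scale $\sqrt\epsilon$ that is used in [W].

The functions (11) leave a wake on one side of each front. The next lemma solves the resulting problem between the fronts. Put $L_0=L-f_u(y,0,0)$.

**Lemma 7.** *Let $a,a_k$ be as in (3). Let $G_0,G_1$ be functions on $\Gamma$ of the same types as $a$ and $a_k$, respectively. Then there is $v=v_0+\sum_k[Hv_k]_k\in\mathcal E$, with $v_0,v_k$ independent of $\theta$ and $\Lambda_kv_k=0$ on $\Sigma_k$, such that*
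$$L_0v-a-\sum_k[Ha_k]_k\in\mathcal E_p+\epsilon\mathcal A,\qquad Bv-G_0-H(\psi_0/\epsilon)G_1\in\epsilon\mathcal A|_\Gamma .$$

*Proof.* **Step 1: Taylor series along the fronts.** We construct admissible $v_k^l$, for $l\ge0$, such that
$$L_0v_k^l-a_k=\psi_k^lF_k^l\ \text{ in }\Omega,\qquad B\sum_kv_k^l-G_1=\psi_0^lG^l\ \text{ on }\Gamma, \tag{13}$$
with admissible $F^l_k$ and $G^l$. Here $\psi_k^l$ and $\psi_0^l$ are powers. Start with $v_k^0=0$.

Given (13), use Lemma 4(b) to find $E_k$-valued $\omega_k$ with
$$\pi_k(L_0\omega_k+F^l_k)=0\ \text{ on }\Sigma_k,\qquad B\sum_k\omega_k=-G^l\ \text{ on }\Delta .$$
Take polarized extensions, and put
$$v_k^{l+1}=v_k^l+\psi_k^l\omega_k-\frac{\psi_k^{l+1}}{l+1}\chi_kQ_k(L_0\omega_k+F^l_k).$$
Since $\Lambda_k\omega_k=0$ everywhere, we have, modulo smooth multiples of $\psi_k^{l+1}$,
$$L_0v_k^{l+1}-a_k\equiv\psi_k^l(1-\chi_k\Lambda_kQ_k)(L_0\omega_k+F^l_k).$$
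The factor after $\psi_k^l$ vanishes on $\Sigma_k$. Similarly, modulo $\psi_0^{l+1}$, the new boundary residual is $\psi_0^l(G^l+B\sum_k\omega_k)$, and the last factor vanishes on $\Delta$. This proves (13) for $l+1$.

To control supports, fix cones $\mathcal K_0\subset\mathcal K_1\subset\cdots$, each a neighborhood of the previous one and all contained in a single cone. Choose $\mathcal K_0$ to contain the supports of the $a_k$ and of $G_1$. By Lemma 4(b), the extensions can be chosen so that $v_k^l$ is supported in $\mathcal K_l$.

Borel's lemma now gives admissible $v_k$ such that $v_k-v_k^l$ is divisible by $\psi_k^l$ for every $l$. Consequently
$$e_k=L_0v_k-a_k\qquad\text{and}\qquad e=B\sum_kv_k-G_1$$
vanish to infinite order on $\Sigma_k$ and on $\Delta$, respectively. On $\Sigma_k$ we have $v_k=v_k^1\in E_k$.

**Step 2: the smooth part.** The functions $1_{\psi_k>0}\,e_k$ and $1_{\psi_0>0}\,e$ are smooth and admissible. Use the linear theorem on each $\Omega_{T'}$ to solve
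$$L_0v_0=a-\sum_k1_{\psi_k>0}\,e_k,\qquad Bv_0=G_0-1_{\psi_0>0}\,e .$$
By uniqueness these solutions define $v_0$ on $\Omega$. Then
$$
\begin{aligned}
L_0v-a-\sum_k[Ha_k]_k&=\sum_k\epsilon^{-1}[H'\Lambda_kv_k]_k+\sum_k\big(H(\psi_k/\epsilon)-1_{\psi_k>0}\big)e_k,\\
Bv-G_0-H(\psi_0/\epsilon)G_1&=\big(H(\psi_0/\epsilon)-1_{\psi_0>0}\big)e .
\end{aligned}
$$
The first sum lies in $\mathcal E_p$ by Lemma 5(c). The $k$th term of the second sum is smooth and supported in $|\psi_k|\le\epsilon$, where all derivatives of $e_k$ are $O(\epsilon^\infty)$ for $t\le T'$. It therefore lies in $\bigcap_M\epsilon^M\mathcal R\subset\epsilon\mathcal A$. The boundary term, extended with a cutoff in $x$, is treated in the same way. ∎

The linearization of $\mathcal P$ at $U_0$, to leading order, is
$$\mathcal Mv=Lv+\sum_{j\ge1}(A_j'U_0)\,\epsilon\partial_jv+\sum_{j\ge1}(A_j'v)\,\epsilon\partial_jU_0-f_u(y,0,U_0)v .$$
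The coefficients $U_0$, $\epsilon\partial_jU_0$ and $f_u(y,0,U_0)-f_u(y,0,0)$ lie in $\mathcal E_p+\epsilon\mathcal E$. Hence, by Lemma 5,
$$(\mathcal M-L_0)\mathcal A\subset\mathcal E_p+\epsilon\mathcal A. \tag{14}$$

**Proposition 8.** *For $F\in\mathcal A$ and $G\in\mathcal A|_\Gamma$ there are $v',v''\in\mathcal E$ such that $v=v'+\epsilon v''$ satisfies*
$$\mathcal Mv-F\in\epsilon\mathcal A,\qquad Bv-G\in\epsilon\mathcal A|_\Gamma .$$
*On $\Sigma_k$, the coefficient of $H(\psi_k/\epsilon)$ in $v'$ takes values in $E_k$.*

*Proof.* Modulo $\epsilon\mathcal A$, $F$ has the form (3). Modulo $\epsilon\mathcal A|_\Gamma$, we have $G=G_0+H(\psi_0/\epsilon)G_1+G_2(y',\psi_0/\epsilon)$ with a profile $G_2$.

Let $v^{\rm out}$ be given by Lemma 7. By (14), there are profiles $F_k$ such that
$$F-\mathcal Mv^{\rm out}\in\sum_k[F_k]_k+\mathcal E_c+\epsilon\mathcal A,\qquad G-Bv^{\rm out}\in G_2(y',\psi_0/\epsilon)+\epsilon\mathcal A|_\Gamma .$$

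For profiles $s_k$ with $\Lambda_ks_k=0$ everywhere, $L[s_k]_k=[Ls_k]_k$. Applying (10) to the other terms of $\mathcal M$ gives
$$\mathcal M\sum_k[s_k]_k\in\sum_k[\mathcal M_ks_k]_k+\mathcal E_c+\epsilon\mathcal A,$$
where
$$\mathcal M_ks=Ls+D_k(\sigma_k)\partial_\theta s+D_k(s)\partial_\theta\sigma_k-f_u(y,0,\sigma_k)s .$$
By (2), the system
$$\pi_k(\mathcal M_ks_k-F_k)=0\ \text{ on }\Sigma_k\times\mathbb R,\qquad B\sum_ks_k=G_2\ \text{ on }\Delta\times\mathbb R$$
has the form treated in Lemma 4(b), with $q_k=\ell_k(\sigma_k)$. Solve it, take polarized extensions, and put $v'=v^{\rm out}+\sum_k[s_k]_k$.

By Lemma 5(c), $Bv'-G\in\epsilon\mathcal A|_\Gamma$. Modulo $\epsilon\mathcal A$, the residual $F-\mathcal Mv'$ satisfies the hypothesis of Lemma 6. Let $v''$ be the function that lemma provides. Since $\mathcal M(\epsilon v'')-\epsilon Lv''\in\epsilon\mathcal A$, the proposition follows. ∎

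## 5. Approximate solutions of every order

**Proposition 9.** *There are $U_j\in\mathcal E$, $j\ge1$, and families $u_M\in\sum_{j<M}\epsilon^jU_j+\epsilon^M\mathcal E$, $M\ge1$, such that*
$$\mathcal P(u_M)-h^\epsilon\in\epsilon^M\mathcal A,\qquad Bu_M-g^\epsilon\in\epsilon^M\mathcal A|_\Gamma. \tag{15}$$
*The coefficient $a_k$ of $H(\psi_k/\epsilon)$ in $U_1$ satisfies*
$$\Lambda_ka_k=-I_k\quad\text{on }\Sigma_k. \tag{16}$$

*Proof.* Write $\mathcal P(u)=Lu+\mathcal Q(u)$, where $\mathcal Q(u)=\Phi(y,\epsilon,u,\epsilon\partial u)$ and
$$\Phi(y,\epsilon,u,q)=\sum_{j\ge1}\Big(\int_0^1d_vA_j(y,r\epsilon u)u\,dr\Big)q_j-f(y,\epsilon,u).$$
This is a nonlinearity in $(u,q)$. Taylor's formula and Lemma 5(b) show that, for $u\in U_0+\epsilon\mathcal A$, $v\in\mathcal A$ and $M\ge1$,
$$\mathcal P(u+\epsilon^Mv)-\mathcal P(u)-\epsilon^M\mathcal Mv\in\epsilon^{M+1}\mathcal A. \tag{17}$$

By (4), (6) and (10),
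$$\mathcal P(U_0)-h^\epsilon\in\sum_k[\rho_k]_k+\mathcal E_c+\epsilon\mathcal A,$$
and $\pi_k\rho_k=0$ on $\Sigma_k\times\mathbb R$. Let $V$ be given by Lemma 6 for this residual. Then $u_1=U_0-\epsilon V$ satisfies the first condition in (15) for $M=1$. The second follows from (5) and Lemma 5(c).

Given $u_M$, apply Proposition 8 to
$$F=\epsilon^{-M}(h^\epsilon-\mathcal P(u_M)),\qquad G=\epsilon^{-M}(g^\epsilon-Bu_M),$$
and call the result $v_M'+\epsilon v_M''$. By (17), $u_{M+1}=u_M+\epsilon^M(v_M'+\epsilon v_M'')$ satisfies (15) for $M+1$. The coefficients of the expansion are $U_M=v_M'+v_{M-1}''$, with $v_0''=-V$.

Finally, $U_1=v_1'-V$. By (11) and Proposition 8, we have $a_k\in-Q_kI_k+E_k$ on $\Sigma_k$. Since $\pi_kI_k=0$ there, (16) follows. ∎

## 6. Exact solutions

Fix $T'<T$. All norms in this section are taken over $t<T'$.

**Proposition 10.** *Let $u_a\in\mathcal R$ satisfy $Bu_a=g^\epsilon$ and $r:=\mathcal P(u_a)-h^\epsilon\in\epsilon^M\mathcal R$, where $M>(n+1)/2$. There is $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, problem (1) has a unique solution $u^\epsilon\in H^\infty(\Omega_{T'})$, and for all $\alpha$*
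$$\|(\epsilon\partial)^\alpha(u^\epsilon-u_a)\|_{L^2\cap L^\infty}\le C_\alpha\epsilon^{M-(n+1)/2}.$$

*Proof.* **Step 1: the iteration.** The function $u_a+w$ solves (1) if $w$ vanishes near $T_-$ and
$$L_{\epsilon(u_a+w)}w=F(w),\qquad Bw=0,$$
where
$$F(w)=-r+f(y,\epsilon,u_a+w)-f(y,\epsilon,u_a)-\sum_j\big(A_j(y,\epsilon u_a+\epsilon w)-A_j(y,\epsilon u_a)\big)\partial_ju_a .$$
Call a family $\Psi^\epsilon(y,w)$ *tame* if it vanishes at $w=0$ and each $(\epsilon\partial_y)^\alpha\partial_w^\beta\Psi^\epsilon$ is bounded for $|w|\le1$, uniformly for small $\epsilon$. Since $\epsilon\partial u_a\in\mathcal R$, the function $F+r$ is tame.

Put $\langle w\rangle=\|w\|_{L^\infty}+\|\epsilon\partial w\|_{L^\infty}$. Let $w\in H^\infty$ vanish near $T_-$ and satisfy $\langle w\rangle\le1$. Then $v=\epsilon(u_a+w)$ is $O(\epsilon)$ and uniformly Lipschitz. For small $\epsilon$, the linear theorem gives $\tilde w\in H^\infty$ with
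$$L_v\tilde w=F(w),\qquad B\tilde w=0,$$
and (8) holds with uniform constants.

Multiplying by $A_n(y,v)^{-1}$, we obtain
$$\partial_x\tilde w+\sum_{j<n}J_j\partial_j\tilde w=-A_n(y,\epsilon u_a)^{-1}r+\Psi(w),\qquad J_j=J_j^a+\epsilon\Psi_j(w). \tag{18}$$
Here $\Psi$ and the $\Psi_j$ are tame, and $J_j^a=(A_n^{-1}A_j)(y,\epsilon u_a)$. All $(\epsilon\partial)^\beta\partial J_j^a$ are uniformly bounded.

**Step 2: estimates of every order.** For $\gamma\ge1$ put $\mu=\epsilon/\gamma$ and $Z_j=\mu\partial_j$. Define
$$\|w\|_m=\sum_{|\alpha|\le m}\|e^{-\gamma t}Z^\alpha w\|_{L^2},$$
and let $|w|_m$ be the corresponding boundary norm, with tangential derivatives only. In this step the constants $C_m$ are independent of $\epsilon$ and $\gamma$.

Extend functions by zero to $t\le T_-$, and tile $\{t<T',\,x>0\}$ by cubes of side $\mu$. On each cube the weight $e^{-\gamma t}$ varies by a factor at most $e$. Rescale Moser's inequalities from the unit cube and sum the squares. For $|\alpha|+|\beta|\le m$, tame $\Psi$ and $\|w\|_{L^\infty}\le1$, this gives
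$$\|Z^\alpha a\,Z^\beta b\|_0\le C_m\big(\|a\|_{L^\infty}\|b\|_m+\|b\|_{L^\infty}\|a\|_m\big),\qquad \|\Psi(w)\|_m\le C_m\|w\|_m. \tag{19}$$

For $|\alpha|\le m$, the commutator $[Z^\alpha,J_j]\partial_j\tilde w$ is a linear combination of terms
$$(Z^\beta\partial_iJ_j^a)\,Z^{\beta'}Z_j\tilde w\qquad\text{and}\qquad Z^\beta\big(Z_i\Psi_j(w)\big)\,Z^{\beta'}(\epsilon\partial_j\tilde w),$$
with $|\beta|+|\beta'|\le m-1$. Terms of the first kind are bounded in $\|\cdot\|_0$ by $C_m\|\tilde w\|_m$. For the second kind, use (19) at order $m-1$, together with
$$\|Z_i\Psi_j(w)\|_{L^\infty}\le C/\gamma,\qquad \|\epsilon\partial_j\tilde w\|_{m-1}\le\gamma\|\tilde w\|_m .$$
The resulting bound is $C_m(\|\tilde w\|_m+\langle\tilde w\rangle\|w\|_m)$. Therefore (18) gives, for $|\alpha|\le m$,
$$\Big\|\Big(\partial_x+\sum_{j<n}J_j\partial_j\Big)Z^\alpha\tilde w\Big\|_0\le C_mY,\qquad Y:=\|\tilde w\|_m+(1+\langle\tilde w\rangle)\|w\|_m+\|r\|_m. \tag{20}$$

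If $Z^\alpha$ is tangential, then $BZ^\alpha\tilde w=[B,Z^\alpha]\tilde w$ on $\Gamma$, so $|BZ^\alpha\tilde w|_0\le C_m\mu|\tilde w|_m$. Apply (8) to $Z^\alpha\tilde w$ and sum over tangential $\alpha$. Since $\mu\le1/\gamma$, the boundary terms are absorbed for large $\gamma$. We obtain
$$\|Z^\alpha\tilde w\|_0\le C_mY/\gamma\qquad(|\alpha|\le m,\ \alpha_n=0).$$
For arbitrary $|\alpha|\le m-1$, multiplying (20) by $\mu$ gives
$$\|Z_nZ^\alpha\tilde w\|_0\le C\sum_{j<n}\|Z_jZ^\alpha\tilde w\|_0+C_m\mu Y .$$
Induction on $\alpha_n$ yields $\|\tilde w\|_m\le C_mY/\gamma$.

For each $m$, fix a sufficiently large $\gamma=\gamma_m$, independent of $\epsilon$, with $C_m/\gamma_m\le1/5$. From now on $\|\cdot\|_m$ is taken with this $\gamma$. Then
$$\|\tilde w\|_m\le\tfrac14\big((1+\langle\tilde w\rangle)\|w\|_m+\|r\|_m\big),\qquad \|r\|_m\le K_m\epsilon^M. \tag{21}$$

**Step 3: bounds on the iterates.** Fix $m_0>(n+3)/2$. The Sobolev inequality on the cubes gives $\langle w\rangle\le C_*\epsilon^{-(n+1)/2}\|w\|_{m_0}$. Choose $\epsilon_0$ so small that Step 1 applies and
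$$C_*K_{m_0}\epsilon_0^{M-(n+1)/2}\le1 .$$
Suppose that $\|w\|_{m_0}\le K_{m_0}\epsilon^M$. Then $\langle w\rangle\le1$ and $\langle\tilde w\rangle\|w\|_{m_0}\le\|\tilde w\|_{m_0}$. So (21) gives $\|\tilde w\|_{m_0}\le\frac23K_{m_0}\epsilon^M$.

The iterates $w^0=0$, $w^{i+1}=\widetilde{w^i}$ are therefore all defined and satisfy $\langle w^i\rangle\le1$. They vanish in a common strip near $T_-$. For every $m$, (21) now gives
$$\|w^{i+1}\|_m\le\tfrac12\|w^i\|_m+\tfrac14K_m\epsilon^M.$$
Hence $\|w^i\|_m\le K_m\epsilon^M$ for all $i$ and $m$, and all $\epsilon\le\epsilon_0$.

**Step 4: convergence and uniqueness.** Because $\epsilon\partial w^i$ is bounded, we have pointwise
$$\big|L_{\epsilon(u_a+w^i)}(w^{i+1}-w^i)\big|\le C|w^i-w^{i-1}| .$$
By (8) with large $\gamma$, the iterates converge in $L^2$. By interpolation they converge in every $H^m$. The limit $w$ solves the problem and satisfies $\|w\|_m\le K_m\epsilon^M$ for all $m$. The Sobolev inequality gives the stated estimate.

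If $u'$ is another $H^\infty$ solution, then $|L_{\epsilon u^\epsilon}(u^\epsilon-u')|\le C|u^\epsilon-u'|$, with $C$ depending on $u'$. Estimate (8) with large $\gamma$ gives $u'=u^\epsilon$. ∎

**Proof of Theorem 1.** By (H1) and (H3), $B^\dagger=B^T(BB^T)^{-1}$ is a right inverse of $B$ with bounded derivatives. For $l\ge n+2$, use (15) to write $g^\epsilon-Bu_l=\epsilon^lG_l|_\Gamma$ with $G_l\in\mathcal A$. Put
$$u_a=u_l+\epsilon^lB^\dagger G_l .$$
Then $Bu_a=g^\epsilon$ and $\mathcal P(u_a)-h^\epsilon\in\epsilon^{l-1}\mathcal R$.

Proposition 10 with $l=n+2$ provides $\epsilon_0$ and the solution $u^\epsilon$, with all $(\epsilon\partial)^\alpha u^\epsilon$ uniformly bounded in $L^2\cap L^\infty$.

Given $M$, apply Proposition 10 again with $l=M+n+2$. By uniqueness it gives the same solution, and it proves (7) for $\epsilon$ below some $\epsilon_M>0$. For $\epsilon_M\le\epsilon\le\epsilon_0$, estimate (7) follows from the uniform bounds after enlarging the constant. ∎

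## 7. Consequences

**Proof of Corollary 2.** (a) If $V\in\mathcal V_k$, then $V\psi_k=e\psi_k$ with $e$ smooth. For $b=Ha_k+s_k$ we get
$$V[b]_k=[Vb+e\,\theta\partial_\theta b]_k,$$
which has the same form as $[b]_k$. Since $V$ is tangent to $\Delta$, both $V\psi_0$ and $Vx$ are smooth linear combinations of $\psi_0$ and $x$. Hence $V$ preserves $\mathcal E_c$.

It follows that every element of $\mathcal E$ is bounded in $L^\infty\cap N^m(O)$, uniformly in $\epsilon$. By (7) with $M=m+1$, the difference $u^\epsilon-\sum_{j\le m}\epsilon^jU_j$ is $O(\epsilon)$ in $W^{m,\infty}$. This proves (a).

(b) At each point outside $\bigcup_k\Sigma_k$, every element of $\mathcal E_p$ is $O(\epsilon^\infty)$. Let $a,a_k$ be the coefficients of $U_1$. By (7), at such points
$$\epsilon^{-1}(u^\epsilon-U)\longrightarrow a+\sum_k1_{\psi_k>0}\,a_k .$$
The limit jumps by $a_k$ across $\Sigma_k\setminus\Delta$. By (16), some jump is nonzero in $O$. So the limit has positive $L^1(O)$ norm, and Fatou's lemma proves (b).

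(c) Let $y\in\Sigma_k\setminus\Delta$ with $t<T'$, and let $\theta\in\mathbb R$. Choose $y_\epsilon\to y$ with $\psi_k(y_\epsilon)=\epsilon\theta$. By (7),
$$u^\epsilon(y_\epsilon)\to\sigma_k(y,\theta),\qquad \epsilon\,du^\epsilon(y_\epsilon)\to\partial_\theta\sigma_k(y,\theta)\otimes d\psi_k(y).$$
Taking the supremum over $(y,\theta)$ proves (c). ∎

**Proof of Corollary 3.** *Coefficients.* The uniform Lopatinski condition is open, since $\mathbb E$ extends continuously to $\gamma=0$ [K, M2]. In $A_j$, $B$ and $f$, replace $y$ by $\chi(y)y$, where $0\le\chi\le1$ has small support and equals $1$ near $0$. Then (H1)–(H3) hold.

*Phases.* Take $\psi_0=t$. Let $\kappa^0_1(y')<\dots<\kappa^0_K(y')$ be the distinct eigenvalues of $A_n(y,0)^{-1}$ on $x=0$. They are uniformly separated from one another and from zero, and their eigenspaces span $\mathbb R^N$.

The covector $dt-\kappa_k^0dx$ is characteristic, and (2) gives $\partial_{\eta_n}\lambda=1/\kappa_k^0\neq0$ there. Hamilton–Jacobi theory therefore gives eikonal phases $t-x\tilde\kappa_k(y)$ on a strip $|t|\le1$, $0\le x\le x_0$, with $\tilde\kappa_k=\kappa_k^0$ on $x=0$. The strip is uniform in $z$ by (H1). Put
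$$\kappa_k=\zeta(x)\tilde\kappa_k+(1-\zeta(x))\kappa_k^0,$$
where $0\le\zeta\le1$ is supported in $[0,x_0)$ and equals $1$ on $[0,x_0/2]$.

If $x_0$ is small, the $\kappa_k$ are strictly ordered and $|\kappa_k|\ge c>0$. For $|t|<cx_0/4$, the fronts lie in $x<x_0/4$, where the eikonal equation holds and $\partial_t\psi_k$ is close to $1$. Thus (G1)–(G3) hold on a short time interval around $0$. Cut off $g$ away from $y'=0$ so that it is a profile.

*Profiles.* Take $\sigma_k=0$ for outgoing $k$. An incoming front lies in $t\ge0$ and is the union of the rays issued from $\Delta$. In ray coordinates and in a frame of $E_k$, equation (5) reads
$$\partial_t\sigma+\ell(\sigma)\partial_\theta\sigma=F(t,z,\sigma),\qquad F(t,z,0)=0 .$$
By Lemma 4(a), the value of $\sigma$ at $t=0$ is a profile determined by $g$.

Solve $\dot S=F(t,z,S)$ and $\dot\Theta=\ell(S)$, with $S=\sigma(0,z,\theta)$ and $\Theta=\theta$ at $t=0$. For a short time, $S$ and $\Theta-\theta$ are smooth functions of $t$, $z$ and $\sigma(0,z,\theta)$ that vanish with the last argument. They are therefore profiles, and $\partial_\theta\Theta\ge1/2$ for small $t$. Then $\sigma=S\circ\Theta^{-1}$ is a profile solving (5) for $t<T$, if $T>0$ is small.

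*Comparison with [W].* The solution in [W] is taken on a small domain of determinacy, so it agrees with ours near $0$. The phases there are the same, and the profiles of [W], restricted to $\Sigma_k$, solve (5). By Lemma 5(c), the two leading terms differ near $0$ by an element of $\epsilon\mathcal E_p$. Corollary 2(a) and its proof give the rate $\epsilon$. ∎

**Reflection of an incident pulse.** Let $u_o$ solve $\mathcal P(u_o)=0$ and $Bu_o=0$ for $T_-<t<T_1$. Suppose that it is a pulse with a complete expansion, in the sense that $\zeta(t)u_o\in\mathcal E_p+\epsilon\mathcal A$ for all $\zeta\in C_c^\infty(T_-,T_1)$.

Choose $\chi(t)$ equal to $0$ near $T_-$ and to $1$ near $T_1$, and put
$$h^\epsilon=\mathcal P(\chi u_o)=\chi'u_o+\mathcal Q(\chi u_o)-\chi\mathcal Q(u_o).$$
This vanishes near $T_-$ and near $T_1$. Extended by zero, it satisfies (4) by Lemma 5. By uniqueness, the solution of (1) with this source and $g^\epsilon=0$ equals $\chi u_o$ for $t<T_1$, so it continues $u_o$.

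Theorem 1 thus describes the incident and all reflected pulses to every order, as long as (G1)–(G3) hold and (5) has a solution. The hypothesis on $u_o$ is stronger than in the reflection result [W, Theorem 1.4], which assumes and concludes only a one-term expansion.
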